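# A short proof of the computational lower bound for multi-frequency synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the low-degree conjecture, Li proved that weak recovery in angular synchronization with $L=n^{o(1)}$ frequencies takes time $\exp(n^{\Omega(1)})$ below the spectral threshold. The core of that proof is a Lindeberg interpolation of mixed moments of $2L$ trigonometric sums. We give a short, self-contained proof that replaces the interpolation by one pointwise inequality: a truncated exponential is at most twice a Gaussian integral over a ball. The proof yields the stronger bound $\exp(n^{1-o(1)})$. A small variation covers $L\le n^{1/2-\delta}$.

## 1. Introduction

### The model

Let $\mathcal H$ be the space of $n\times n$ Hermitian matrices. It is a real Euclidean space of dimension $n^2$, with inner product $\langle A,B\rangle=\operatorname{tr}(AB)$. We write $|\cdot|$ for every Euclidean norm, including the Frobenius norm. A GUE matrix $W$ is exactly a standard Gaussian vector in $\mathcal H$: its orthonormal coordinates $W_{jj}$, $\sqrt2\operatorname{Re}W_{jk}$, $\sqrt2\operatorname{Im}W_{jk}$ ($j<k$) are independent $N(0,1)$ variables.

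Let $x\in\mathbb C^n$ have independent entries, uniform on the unit circle, and let $x^{(\ell)}$ be its entrywise $\ell$-th power. Put
$$
S_\ell(x)=\frac{x^{(\ell)}(x^{(\ell)})^*}{\sqrt n},\qquad S(x)=(S_1(x),\dots,S_L(x))\in\mathcal H^L .
$$
In *multi-frequency angular synchronization* one observes $\lambda S(x)+W$, where $W$ is an independent standard Gaussian vector in $\mathcal H^L$.

An estimator, possibly randomized, maps the observation to a nonzero matrix $X\in\mathcal H$. It achieves *weak recovery* if, for some constant $c>0$,
$$
\mathbb E\,\frac{\langle X,xx^*\rangle}{|X|\,|xx^*|}\ge c. \tag{1}
$$
Throughout, $0\le\lambda\le\lambda_0$ for a constant $\lambda_0<1$. For fixed $\lambda>1$, the top eigenvector of the first observed matrix already gives weak recovery.

### The hypothesis

For distributions $\mathbb P,\mathbb Q$ on $\mathbb R^N$, the *low-degree advantage* is
$$
\mathrm{Adv}_{\le D}(\mathbb P\|\mathbb Q)=\sup_{\deg f\le D}\frac{\mathbb E_{\mathbb P}f}{\sqrt{\mathbb E_{\mathbb Q}f^2}},
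$$
where $f$ ranges over real polynomials. Taking $f=1$ shows that it is at least $1$. A test achieves *weak detection* if the sum of its two error probabilities is at most $1-\Omega(1)$.

We use the low-degree conjecture of Hopkins [Hop18] in the form assumed in [Li26a, Heuristic 2.2(2)].

> **Low-degree conjecture.** For a natural testing problem on $\mathbb R^N$, if $\mathrm{Adv}_{\le D}(\mathbb P\|\mathbb Q)=1+o(1)$, then there is a constant $C$ such that no algorithm with running time $N^{D/(\log N)^C}$ achieves weak detection.

The word "natural" is informal, and some general formalizations of the conjecture are false [BHJK25, Mao26]. It therefore matters which problem the conjecture is applied to. For Theorem 1 we apply it only to the hidden-sample problem to which [Li26a] applies it. Every other step is unconditional.

### Previous results

Perry, Wein, Bandeira and Moitra [PWBM18] predicted that extra frequencies do not lower the computational threshold $\lambda=1$. For constant $L$, Kireeva, Bandeira and Kunisky [KBK24] proved that the advantage against pure noise is bounded below this threshold when $D=o(n^{1/3})$.

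For growing $L$, the known result is due to Li [Li26a, Theorem 1.5]: *under the low-degree conjecture, if $L=n^{o(1)}$ and $\lambda<1$, then weak recovery requires time $\exp(n^{\Omega(1)})$.* Its proof has three parts:

1. a bound $\exp(O(L))$ on the squared advantage for $D=n^{o(1)}$, by Lindeberg interpolation;
2. a quantitative "algorithmic contiguity" theorem, extending [Li25];
3. a cross-validation reduction, following [DHSS25].

The sequel [Li26b] develops this three-part scheme for several models, including the present one with $L=n^{o(1)}$ (Theorem 2.13 there). The detailed comparisons below are with [Li26a].

### Results

**Theorem 1.** *Assume the low-degree conjecture, and let $L=n^{o(1)}$. For every fixed $\varepsilon>0$, no algorithm with running time $\exp(n^{1-\varepsilon})$ achieves weak recovery.*

This contains [Li26a, Theorem 1.5]. The next theorem is a by-product. It applies the conjecture to a slightly different testing problem, whose dimension is polynomial in $n$.

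**Theorem 2.** *Assume the low-degree conjecture, and let $L\le n^{1/2-\delta}$ for a fixed $\delta>0$. There is a constant $C'$ such that no algorithm with running time $\exp\big(n/(L(\log n)^{C'})\big)$ achieves weak recovery.*

### What is new

The main simplification is Lemma 4, which replaces part 1. In [Li26a], the advantage is bounded by a $2L$-fold sum of mixed moments. The $n$ summands are then replaced by Gaussians one at a time, which requires estimates on all the multi-index Taylor coefficients.

We instead restrict the classical Hubbard–Stratonovich identity $e^{|y|^2/2}=\mathbb E e^{\langle g,y\rangle}$ to a ball. The expectation over the signal then factorizes, and each factor is bounded using a mean and a variance. This also avoids the usual route through local Chernoff bounds, union bounds, and a split into small and large overlaps [KWB22, BBKMW21].

Part 2 becomes one line. The hidden-sample problem is itself a signal-plus-Gaussian-noise model, so the standard overlap formula applies to it directly, and no contiguity theorem is needed.

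The idea of hiding one planted sample among many is Li's [Li25, Li26a]. The test is the cross-validation test of [DHSS25, Li26a]. We give both arguments in full, and the proofs rely on no cited result.

## 2. Two lemmas

Write $\exp_{\le D}(t)=\sum_{k=0}^D t^k/k!$. The first lemma is the standard overlap formula of [KWB22]. We include its proof for completeness.

**Lemma 3.** *Let $W$ be a standard Gaussian vector in $\mathbb R^N$ and $s$ an independent bounded random vector. Let $\mathbb P$ be the law of $s+W$ and $\mathbb Q$ the law of $W$. Then, with $s'$ an independent copy of $s$,*
$$
\mathrm{Adv}_{\le D}(\mathbb P\|\mathbb Q)^2=\mathbb E\exp_{\le D}(\langle s,s'\rangle).
$$

*Proof.* For fixed $s$, expand the density of $W+ts$ with respect to $\mathbb Q$ as
$$
\rho_{ts}(w)=e^{t\langle s,w\rangle-t^2|s|^2/2}=\sum_{k\ge0}t^kH_{k,s}(w),
$$
where $H_{k,s}$ is a polynomial of degree at most $k$. If $\deg f\le D$, then $\mathbb E_{\mathbb Q}[f\rho_{ts}]=\mathbb Ef(W+ts)$ is a polynomial in $t$ of degree at most $D$. Setting $t=1$ and averaging over $s$ gives
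$$
\mathbb E_{\mathbb P}f=\mathbb E_{\mathbb Q}[fh],\qquad h=\mathbb E_s\sum_{k\le D}H_{k,s}.
$$
By Cauchy–Schwarz, with equality at $f=h$, the squared advantage is $\mathbb E_{\mathbb Q}h^2$. Comparing coefficients in $\mathbb E_{\mathbb Q}[\rho_{ts}\rho_{t's'}]=e^{tt'\langle s,s'\rangle}$ gives $\mathbb E_{\mathbb Q}[H_{k,s}H_{m,s'}]=\mathbf 1_{k=m}\langle s,s'\rangle^k/k!$, and the formula follows. ∎

**Lemma 4.** *Let $v_1,\dots,v_n\in\mathbb R^d$ be independent, with mean $0$, covariance $I$, and $|v_j|^2=d$. Put $z=n^{-1/2}\sum_jv_j$ and $b=\sqrt{2d(d+2D)/n}$. If $0<\mu\le e^{-b}$, then*
$$
\mathbb E\exp_{\le D}\big(\mu^2|z|^2/2\big)\le 2(1-\mu)^{-d/2}.
$$

*Proof.* Let $g$ be an independent standard Gaussian vector in $\mathbb R^d$, and let $K$ be the event $|g|^2\le 2(d+2D)$. We claim that
$$
\exp_{\le D}\big(|y|^2/2\big)\le 2\,\mathbb E_g\big[e^{\langle g,y\rangle}\mathbf 1_K\big]\qquad\text{for all }y\in\mathbb R^d. \tag{2}
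$$
By rotation invariance we may take $y=(a,0,\dots,0)$. Since $\mathbb Eg_1^{2k}=(2k)!/(2^kk!)$, we have $\mathbb E[|g|^2g_1^{2k}]=(d+2k)\,\mathbb Eg_1^{2k}$. Hence, for $k\le D$,
$$
\mathbb E\big[g_1^{2k}\mathbf 1_{K^c}\big]\le\frac{\mathbb E[|g|^2g_1^{2k}]}{2(d+2D)}\le\frac12\,\mathbb Eg_1^{2k}.
$$
So $K$ carries at least half of each of these moments, and
$$
\exp_{\le D}(a^2/2)=\sum_{k\le D}\frac{\mathbb E(ag_1)^{2k}}{(2k)!}\le2\,\mathbb E[\cosh(ag_1)\mathbf 1_K]=2\,\mathbb E[e^{ag_1}\mathbf 1_K].
$$
The last step uses the symmetry $g\mapsto-g$. This proves (2).

Now fix $g$ such that $K$ holds. The variables $\xi_j=\mu\langle g,v_j\rangle/\sqrt n$ are independent, with mean $0$, variance $\mu^2|g|^2/n$, and $|\xi_j|\le b$. Taylor's theorem gives $e^{\xi_j}\le1+\xi_j+e^b\xi_j^2/2$. Since $\mu e^b\le1$,
$$
\mathbb E_v\,e^{\langle g,\mu z\rangle}=\prod_{j=1}^n\mathbb E_v\,e^{\xi_j}\le\Big(1+\frac{\mu|g|^2}{2n}\Big)^n\le e^{\mu|g|^2/2}.
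$$
Apply (2) with $y=\mu z$, take expectations, and use $\mathbb Ee^{\mu|g|^2/2}=(1-\mu)^{-d/2}$. ∎

## 3. Proof of Theorem 1

Fix a constant $\mu\in(\lambda_0,1)$, and set
$$
D=\Big\lfloor\frac n{L\log n}\Big\rfloor,\qquad M=\big\lceil n(1-\mu)^{-L}\big\rceil .
$$

**The testing problem.** The input consists of $M$ *blocks* $(Y^m,Z^m)\in\mathcal H^L\times\mathcal H^L$, for $m=1,\dots,M$.

- Under $\mathbb Q$, the input is standard Gaussian.
- Under $\mathbb P$, we also draw $x$ and a uniform index $\kappa\in[M]$, independently, and add $\mu S(x)$ to $Y^\kappa$. We call block $\kappa$ *planted*.

This is the problem of [Li26a, Definition 2.6 and Section 3]. Its dimension is $N=2MLn^2$, so $\log N=O(L+\log n)=n^{o(1)}$.

**Step 1: the advantage is $1+o(1)$.** Let $(x',\kappa')$ be an independent copy of $(x,\kappa)$. Write $x_j\overline{x'_j}=e^{i\theta_j}$, so that the angles $\theta_j$ are independent and uniform. Then
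$$
R_\ell:=\langle S_\ell(x),S_\ell(x')\rangle=\frac1n\Big|\sum_{j=1}^ne^{i\ell\theta_j}\Big|^2 .
$$
For a nonempty set $J\subseteq[L]$, let $v_j=\sqrt2\,(\cos\ell\theta_j,\sin\ell\theta_j)_{\ell\in J}$. By orthogonality of sines and cosines, these vectors satisfy the hypotheses of Lemma 4 with $d=2|J|$. Moreover $|z|^2/2=\sum_{\ell\in J}R_\ell$ and $b^2\le8L(L+D)/n\to0$. So for all large $n$ and all such $J$,
$$
\mathbb E\exp_{\le D}\Big(\mu^2\sum_{\ell\in J}R_\ell\Big)\le2(1-\mu)^{-|J|}. \tag{3}
$$
The two signals have inner product $\mu^2\sum_{\ell\le L}R_\ell$ if $\kappa=\kappa'$, and $0$ otherwise. Lemma 3 and (3), with $J=[L]$, give
$$
\mathrm{Adv}_{\le D}(\mathbb P\|\mathbb Q)^2\le1+\frac{2(1-\mu)^{-L}}M\le1+\frac2n .
$$

**Step 2: an estimator gives a test.** Suppose an estimator $X$ satisfies (1) and runs in time $T$. Put $\eta=\sqrt{\mu^2-\lambda^2}$, which is bounded away from $0$. For a block $(Y,Z)$, define
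$$
A=\frac{\lambda Y+\eta Z}\mu,\qquad B=\frac{\eta Y-\lambda Z}\mu,\qquad U=\frac{X(A)}{|X(A)|}.
$$
The *score* of the block is $\langle U,B_1\rangle$. The test outputs $\mathbb P$ if some block has score greater than $n^{1/3}$, and outputs $\mathbb Q$ otherwise.

The map $(Y,Z)\mapsto(A,B)$ is orthogonal. In a pure-noise block, $A$ and $B$ are therefore independent standard Gaussian vectors, and the score is $N(0,1)$. By a union bound, the test errs under $\mathbb Q$ with probability at most $M\exp(-n^{2/3}/2)=o(1)$.

In the planted block, $A=\lambda S(x)+G$ and $B=\eta S(x)+G'$, where $x,G,G'$ are independent and $G,G'$ are standard Gaussian. The score is
$$
\eta\sqrt n\,r+\langle U,G_1'\rangle,\qquad\text{where } r=\frac{\langle U,xx^*\rangle}{n}.
$$
The second term is $N(0,1)$, because $U$ is independent of $G'$. Since $A$ is a sample of the synchronization model and $|xx^*|=n$, we have $r\le1$ and $\mathbb Er\ge c$. Hence $\Pr(r\ge c/2)\ge c/2$, and the score exceeds $n^{1/3}$ with probability at least $c/2-o(1)$.

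The test thus achieves weak detection, in time $M(T+n^{O(1)})$.

**Conclusion.** By Step 1, the conjecture rules out weak detection in time $N^{D/(\log N)^C}\ge\exp(n^{1-o(1)})$. Since $M=\exp(n^{o(1)})$, Step 2 contradicts this if $T\le\exp(n^{1-\varepsilon})$. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. The only change is to hide each frequency separately.

Keep $\mu$ and $D$ as above. We still have $L(L+D)/n\to0$, so (3) holds. Take $M=n$ blocks, so that $N=2Ln^3$, and let $\mathbb Q$ again be standard Gaussian. Under $\mathbb P$, draw $x$ and independent uniform indices $\kappa_1,\dots,\kappa_L\in[n]$, and add $\mu S_\ell(x)$ to $Y_\ell^{\kappa_\ell}$ for each $\ell$.

Two independent signals now have inner product $\mu^2\sum_{\ell\in J}R_\ell$, where $J=\{\ell:\kappa_\ell=\kappa'_\ell\}$. The set $J$ is independent of $(x,x')$, and $\Pr(|J|=j)\le(L/n)^j$. Lemma 3 and (3) give
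$$
\mathrm{Adv}_{\le D}(\mathbb P\|\mathbb Q)^2\le1+2\sum_{j\ge1}\Big(\frac L{(1-\mu)n}\Big)^j=1+o(1).
$$
Since $1\le\log N\le4\log n$ for large $n$, the conjecture rules out weak detection in time $\exp(D/(4\log n)^C)$, for some constant $C>0$.

Suppose an estimator satisfies (1) and runs in time $T$. For each $(m_1,\dots,m_L)\in[n]^L$, assemble the block $(Y_\ell^{m_\ell},Z_\ell^{m_\ell})_{\ell\le L}$ and compute its score. Output $\mathbb P$ if some score exceeds $n^{1/3}$.

Under $\mathbb Q$ every assembled block is pure noise, so the error probability is at most $n^L\exp(-n^{2/3}/2)=o(1)$. Under $\mathbb P$, the block assembled from $(\kappa_1,\dots,\kappa_L)$ has the law of a planted block. By Step 2, its score exceeds $n^{1/3}$ with probability at least $c/2-o(1)$.

This gives weak detection in time $n^L(T+n^{O(1)})$. If $\log T\le n/(L(\log n)^{C+2})$, then the logarithm of this running time is $o(D/(\log n)^C)$, because $L^2\le n^{1-2\delta}$. This is a contradiction, so the theorem holds with $C'=C+2$. ∎
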